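\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\prices}{\mathbf{p}}
\newcommand{\nmax}{n_{\max}}

\title{Price Ceilings and Welfare Guarantees: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When sellers with limited supply take turns best responding to each other's prices, the prices may cycle forever. Babaioff, Paes Leme and Sivan proved that the welfare is nevertheless high. If $s$ sellers hold $n$ identical units, none holds more than $\nmax$, and prices are multiples of $\epsilon$, then after $s\cdot v(1)/\epsilon$ rounds the welfare stays within a factor $1+\log\frac{n}{n-\nmax+1}$ of optimal. Here $v(1)$ is the buyer's value for one unit.

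We give a simpler proof, with the same assumptions, ratio and number of rounds. We compare the market with a single monopolist who is required to sell more than $n-\nmax$ units. Offers above this monopolist's price are eliminated one per round, and they never return.
\end{abstract}

\section{Introduction}

Prices in competitive markets often fail to settle. Cycles have been documented among gasoline retailers \cite{Noel} and among bidders for search advertisements \cite{EO}. A welfare guarantee for such a market has to hold while the prices are still moving.

Babaioff, Paes Leme and Sivan \cite{BPS} gave a guarantee of this kind. In their model, $s$ sellers hold $n$ units of a homogeneous good and face one buyer whose marginal values $m_1\ge\dots\ge m_n$ are known. The sellers update their prices one at a time, each maximizing his immediate revenue. The main theorem of \cite{BPS} says that, after a bounded number of rounds, the welfare at \emph{every} time-step is within a factor $1+\log\frac{n}{n-\nmax+1}$ of optimal, where $\nmax$ is the largest supply of a seller.\footnote{Throughout, $\log$ is the natural logarithm.}

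\paragraph{Our results and techniques}
We reprove this theorem in full, including the bound on the number of rounds. The only earlier proof we know of is the original one \cite[Section 3.2]{BPS}, which follows the \emph{quantity} sold. It sets up a residual monopoly problem for each seller, and determines exactly how much a seller sells when he chooses to be the most expensive one. It then shows that the quantity reaches a threshold, with one case in which some seller makes this choice and another in which none does. A further argument, comparing the purchases at two price vectors, is used to keep the quantity from dropping again.

We follow the \emph{prices} instead. Imagine a monopolist who owns all $n$ units and must sell more than $n-\nmax$ of them. He picks a quantity $k$ maximizing $km_k$ subject to this quota, and charges $m_k$. One inequality shows that no seller chooses to be the most expensive seller at a price above $m_k$. So if the worst offer still in use has a price above $m_k$, it is never made again. Each round removes one such offer, and the number of rounds in the theorem is just the number of pairs consisting of a seller and a positive price up to $m_1$. A single induction thus shows both that the welfare becomes high and that it stays high. The residual monopoly quantities, the case distinction and the separate persistence argument are no longer needed.

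\paragraph{Relation to the original proof}
Several ingredients come from \cite{BPS}: uniform pricing, the focus on the seller whom the buyer considers last, and the observation that the top price falls as long as nobody chooses to be last. The closing harmonic sum appears there too, extending the logarithmic bound for a monopolist of Babaioff, Nisan and Paes Leme \cite{BNP}. Our contribution is the choice of the benchmark $m_k$ and its use as a permanent price ceiling. Everything we use is proved below.

\paragraph{Related work}
Price cycles under capacity constraints go back to Edgeworth \cite{Edgeworth}. That the most expensive seller acts as a monopolist on the residual demand is a standard tool in the study of mixed equilibria of such markets; see Kreps and Scheinkman \cite{KS} and Osborne and Pitchik \cite{OP}. Bos, Marini and Saulle \cite{BMS} describe the interval of prices that is stable under myopic improvements. Lev et al.\ \cite{LOBR} prove a logarithmic Price of Anarchy for multi-item sellers, which applies when a pure equilibrium exists.

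Our induction is an instance of a known principle: adaptive play eventually avoids iteratively eliminated strategies (Milgrom and Roberts \cite{MR}). We borrow its round-by-round form from Nisan, Schapira, Valiant and Zohar \cite{NSVZ}. Iterated elimination was applied to Bertrand--Edgeworth competition by B\"orgers \cite{Borgers}, and recently to learning agents on a price grid by Nisan and Zerah \cite{NZ}.

\section{Preliminaries}

The model is that of \cite{BPS}.

\paragraph{Pricing game with full information}
There are $s\ge2$ sellers, and seller $i$ holds $n_i\ge1$ units. Let $n=\sum_i n_i$ and $\nmax=\max_i n_i$. The buyer's value for $j$ units is $v(j)=m_1+\dots+m_j$, where $m_1\ge\dots\ge m_n\ge0$. Each seller posts a price for each of his units. Values and prices lie in $\epsilon\Z_+=\{0,\epsilon,2\epsilon,\dots\}$.

The buyer arranges the $n$ units in a \emph{queue} by increasing price, breaking ties between sellers in favor of the smaller index. He buys along the queue until a price exceeds his marginal value. Prices weakly increase along the queue and marginals weakly decrease, so
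\begin{equation}\label{eq:buyer}
\text{the unit in position $j$ is sold if and only if its price is at most $m_j$.}
\end{equation}
A seller's utility is his revenue. The welfare $W(\prices)$ at prices $\prices$ is the buyer's value for the units sold, and the optimal welfare is $v(n)$.

\paragraph{Eventual Welfare Guarantee}
The initial prices $\prices^0$ are arbitrary. At each time-step $t\ge1$ one seller \emph{moves}: he replaces his prices by a vector that maximizes his revenue against the current prices of the others, resulting in $\prices^t$. Among such best responses he prefers those that are \emph{uniform} (one price for all his units), and then those that sell more units. Other ties are broken arbitrarily. Supplies are restored after each time-step.

A best-response sequence is \emph{fair} if every seller moves infinitely often. Such a sequence splits into consecutive \emph{rounds} $1,2,\dots$, each of which ends as soon as every seller has moved in it. The game has \emph{Eventual Welfare Guarantee} $\alpha$ if, for some $L$, every fair sequence has $W(\prices^t)\ge v(n)/\alpha$ at all time-steps $t$ after round $L$.

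\section{Bounding the Eventual Welfare Guarantee}\label{sec:main}

\begin{theorem}[Babaioff, Paes Leme and Sivan \cite{BPS}]\label{thm:main}
In every fair best-response sequence, at every time-step $t$ after round $s\cdot v(1)/\epsilon$,
\[
W(\prices^t)\ \ge\ \frac{v(n)}{1+\log\frac{n}{n-\nmax+1}}.
\]
\end{theorem}

Fix an index $k$ that maximizes $jm_j$ over $n-\nmax<j\le n$, so that
\begin{equation}\label{eq:k}
jm_j\le km_k\qquad\text{for all } n-\nmax<j\le n.
\end{equation}
The first two lemmas concern a single move, and the third concerns the dynamics.

\begin{lemma}\label{lem:uniform}
Every move is uniform and sells at least one of the mover's units. In particular, its price is at most $m_1$.
\end{lemma}

\begin{proof}
Take any best response, and suppose it sells $x\ge1$ of the mover's units, the last of them at price $h$. Reprice all his units at $h$. His $x$-th unit in the queue keeps its price and is preceded by the same rival units, so it keeps its position and is still sold. He now earns at least $xh$, which is no less than before. If instead the best response sells nothing, then pricing all his units at $0$ earns as much and sells them all. Either way some uniform best response sells a unit, and the tie-breaking rule selects such a response.
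\end{proof}

Call a seller \emph{last} if all his units come after all rival units in the queue.

\begin{lemma}\label{lem:last}
A move that leaves the mover last has price at most $m_k$.
\end{lemma}

\begin{proof}
Suppose seller $i$ moves to a price $p>m_k$ and is last. Let $b=n-n_i\ge1$ be the supply of his rivals. By Lemma~\ref{lem:uniform}, he sells the units in positions $b+1,\dots,j$ for some $j>b\ge n-\nmax$. By \eqref{eq:buyer} we have $m_j\ge p>m_k$, so $b<j<k$. By \eqref{eq:k}, his revenue is
\begin{equation}\label{eq:dev}
(j-b)\,p\ \le\ jm_j-bp\ <\ km_k-bm_k\ =\ (k-b)\,m_k.
\end{equation}
Had he priced all his units at $m_k$, his first $k-b$ units would have been among the first $k$ positions, and would all have been sold. This earns at least $(k-b)m_k$, so the move was not a best response.
\end{proof}

\paragraph{Offers}
An \emph{offer} is a pair $(p,i)$ of a price $p\in\epsilon\Z_+$ with $p\le m_1$ and a seller $i$. By Lemma~\ref{lem:uniform} every move makes an offer, which stands until that seller moves again. We rank offers as the buyer does: a higher price is worse, and at equal prices a larger index is worse.

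\begin{lemma}\label{lem:ceiling}
Let $c\in\epsilon\Z_+$ with $m_k\le c\le m_1$, and let $N=s(m_1-c)/\epsilon$. After round $N+1$, no price exceeds $c$.
\end{lemma}

\begin{proof}
Exactly $N$ offers have a price above $c$. List them as $o_1,\dots,o_N$, starting from the worst. We show by induction on $\ell$ that \emph{no move after round $\ell$ makes the offer $o_\ell$}.

Suppose some move does. Every rival moved in round $\ell$, so his standing offer was made in round $\ell$ or later. By the induction hypothesis it is none of $o_1,\dots,o_{\ell-1}$, and it is not $o_\ell$, which names the mover. Hence it is better than $o_\ell$. The mover is therefore last at a price above $c\ge m_k$, contradicting Lemma~\ref{lem:last}.

After round $N+1$, every standing offer was made after round $N$, and so is none of $o_1,\dots,o_N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $m_1=0$ there is nothing to prove. Otherwise apply Lemma~\ref{lem:ceiling} with $c=\max\{m_k,\epsilon\}$, for which $N+1\le s\cdot v(1)/\epsilon$. Once all prices are at most $c$, every position $j\le k$ with $m_j>0$ is sold, because $m_j\ge c$. So the welfare is at least $v(k)$. For $j>k$, inequality \eqref{eq:k} gives $jm_j\le km_k\le v(k)$, and hence
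\[
v(n)\ =\ v(k)+\sum_{j=k+1}^n m_j\ \le\ v(k)\Big(1+\sum_{j=k+1}^n\frac1j\Big)\ \le\ v(k)\Big(1+\log\frac nk\Big).
\]
Since $k\ge n-\nmax+1$, the theorem follows.
\end{proof}

The two corollaries drawn in \cite{BPS} follow by substitution.

\begin{corollary}
If $\nmax\le\gamma n$ for some $\gamma<1$, the Eventual Welfare Guarantee is at most $1-\log(1-\gamma)$. With equal supplies it is at most $1+\log\frac{s}{s-1}$.
\end{corollary}

A finer bound, depending on the valuation, is also given in \cite{BPS}. Appendix~\ref{app:finer} obtains it from the same proof by changing the choice of $k$.

\section{Conclusion and Open Problems}

The welfare guarantee for the full information game is a consequence of a price ceiling. However the prices fluctuate, competition eventually yields at least the welfare of a monopolist with a quota of $n-\nmax+1$ units. We have not treated the uncertain demand game of \cite{BPS}. There, best responses need not be uniform, and the natural ceiling changes as the sellers update their beliefs. It would be interesting to know how much of the elimination argument carries over.

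\appendix

\section{The Valuation-Dependent Bound}\label{app:finer}

This appendix is not needed for Theorem~\ref{thm:main}. Let $\mu_i$ be the residual monopoly quantity of seller $i$, that is, the largest maximizer of $x\,m_{n-n_i+x}$ over $1\le x\le n_i$. The threshold used in \cite{BPS} is $Q=\min_i(n-n_i+\mu_i)$.

\begin{proposition}[\cite{BPS}]
In every fair best-response sequence, the welfare at every time-step after round $s\cdot v(1)/\epsilon$ is at least $v(n)/(1+\log(n/Q))$.
\end{proposition}

\begin{proof}
Let $a=n-\nmax$, and redefine $k=a+\mu_{i^*}$, where $i^*$ is a largest seller. Then $k\ge Q$, and $(j-a)m_j\le(k-a)m_k$ for all $a<j\le n$. Section~\ref{sec:main} uses \eqref{eq:k} in two places. In Lemma~\ref{lem:last} we have $b\ge a$, so \eqref{eq:dev} can be replaced by
\[
(j-b)p\ \le\ (j-a)m_j-(b-a)p\ \le\ (k-a)m_k-(b-a)m_k\ =\ (k-b)m_k.
\]
Posting $m_k$ earns at least this much and sells at least $k-b>j-b$ units, so the seller prefers it. In the proof of the theorem, for $j>k$ we still have
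\[
jm_j=(j-a)m_j+am_j\le(k-a)m_k+am_k=km_k.
\]
The rest is unchanged, and gives the ratio $1+\log(n/k)\le1+\log(n/Q)$.
\end{proof}

With this $k$, Lemma~\ref{lem:ceiling} for $c=m_k$ also shows that at least $Q$ units are sold at every time-step after round $1+s(m_1-m_k)/\epsilon$. It is the ceiling that keeps the quantity up. Merely having sold $Q$ units once does not suffice, so the persistence step in \cite{BPS} has to be read with some restriction on the prices.

\begin{example}
Let $\epsilon=1$, $n_1=2$ and $n_2=1$, with marginals $9,3,1$, so that $Q=2$. If seller $1$ starts at price $3$ and seller $2$ at price $9$, two units are sold. Seller $1$ earns at most $6$ by selling two units, so his best response is the price $9$, after which only one unit is sold.
\end{example}

\end{document}
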